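\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\li{\operatorname{Li}_2}
\def\cl{\operatorname{Cl}_2}
\def\Ai{\operatorname{Ai}}
\def\res{\operatornamewithlimits{Res}}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform asymptotics and zeros of Sylvester waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sylvester's theorem splits the restricted partition function $p_N(n)$ into waves $W_k(N,n)$. O'Sullivan found their asymptotics as $N\to\infty$ when $k$ is fixed and $n=O(N)$. We obtain a complete expansion as $N/k\to\infty$ which is uniform in $k$ and in all $n$, with complex $n$ allowed. At most three saddle-points contribute, and the expansion changes form exactly on a tree made of a real segment and four arcs. The zeros of each wave accumulate on this tree. We find their limiting distribution and the proportion that are real.
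\end{abstract}

\section{Introduction}
\subsection{Waves and their known asymptotics}
Write $p_N(n)$ for the number of partitions of $n$ into at most $N$ parts, and put $(q)_N:=(1-q)\cdots(1-q^N)$. Sylvester \cite{Sy} showed that $p_N(n)=W_1(N,n)+\dots+W_N(N,n)$, where the $k$th wave is a sum over the primitive $k$th roots of unity $\xi$:
\begin{equation}\label{wave}
W_k(N,n)=\sum_\xi \xi^{-n}P_\xi(N,n),\qquad P_\xi(N,n):=\res_{z=0}\frac{e^{nz}}{(\xi e^{-z})_N}.
\end{equation}
Each $P_\xi$ is a polynomial in $n$ of degree $\lfloor N/k\rfloor-1$. On the class $n\equiv j\bmod k$ the wave therefore agrees with the real polynomial $w_{k,j}(N,n):=\sum_\xi\xi^{-j}P_\xi(N,n)$. We allow $n\in\C$ in these polynomials.

O'Sullivan was the first to describe the waves when $N$ and $n$ grow together. Let $w_0\approx0.916-0.182i$ solve $\li(w)=2\pi i\log w$, with $\li$ the dilogarithm, and let $z_0:=1+\log(1-w_0)/(2\pi i)$. The main result of \cite{OS18}, Theorem 1.2 there, says that for bounded $\lambda$ with $\lambda N\in\Z$
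\begin{equation}\label{old}
\sum_{k=1}^{100}W_k(N,\lambda N)=\Re\left[2z_0e^{-\pi iz_0(1+2\lambda)}\frac{w_0^{-N}}{N^2}\right]+O\left(\frac{|w_0|^{-N}}{N^3}\right),
\end{equation}
and continues this to a full expansion in $1/N$. In \cite[Thm.~1.4]{OS20} he proved the same expansion for $W_1$ alone, and an analogue with $w_0^{-N/k}$ for each fixed $k$, again for $n=O(N)$. To our knowledge this is the strongest published result.

The natural scale for $n$ is $N^2$, and on that scale the range $n=O(N)$ shrinks to a point. Our aim is to treat every $n$, and at the same time every $k=o(N)$.

\subsection{Main results}
Put $\Lambda:=\{iy: y\in\R,\ |y|\ge2\pi\}$ and $\Omega:=\C-\Lambda$. For $x\in\C$ and nonzero $t\in\Omega$ define
\[
\psi(t):=\int_0^1\log\frac{\sinh(ut/2)}{ut/2}\,du,\qquad
S_x(t):=xt+1-\log t-\psi(t),\qquad
g(t):=\int_0^1\frac u2\coth\frac{ut}2\,du,
\]
with $\psi$ holomorphic on $\Omega$ and $\psi(0)=0$. The function $e^{S_x}$ is single-valued, $S_x'=x-g$, and
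\begin{equation}\label{dil}
S_x(t)=\Bigl(x-\frac14\Bigr)t+f(t),\quad f(t):=-\int_0^1\log(1-e^{-ut})\,du=\frac{\li(1)-\li(e^{-t})}{t}\qquad(\Re t>0).
\end{equation}

The saddle-points are the solutions of $g(t)=x$. There can be infinitely many, and we select among them as follows. The function
\[
\Phi_x(t):=\Re S_x(t)=\Re(xt)-\int_0^1\log|2\sinh(ut/2)|\,du
\]
extends continuously to $\C$, with $\Phi_x(0)=+\infty$. Let $K_c$ be the component of $\{\Phi_x>c\}$ containing $0$, and set
\[
U(x):=\inf\{c: K_c\text{ is bounded and misses }\Lambda\},\qquad K(x):=K_{U(x)}.
\]
The infimum is finite because $\Phi_x$ is bounded above on $|t|=1$ and below on $[0,2\pi i]$. A saddle-point on $\partial K(x)$ is called {\em dominant}.

\begin{theorem}\label{tree}
There is a number $x_c>1/4$ and an analytic arc $\mathcal B$ from $x_c$ to a point $x_*$, lying in $\Re x>0>\Im x$ except for $x_c$, so that the tree
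\[
T:=[-x_c,x_c]\cup\mathcal B\cup\overline{\mathcal B}\cup(-\mathcal B)\cup(-\overline{\mathcal B})
\]
has the following properties. (The bars denote conjugation.)
\begin{enumerate}
\item For $x\notin T$ there is exactly one dominant saddle-point $\tau(x)$, and it is simple. The function $\tau$ is the holomorphic solution of $g(\tau)=x$ on $\C-T$ with $\tau\sim1/x$ at infinity.
\item At each of the four {\em tips} $\pm x_*$, $\pm\overline{x_*}$ there is exactly one, and it is double.
\item At $\pm x_c$ there are exactly three, and at the remaining points of $T$ exactly two. They are simple, and they are the boundary values of $\tau$.
\end{enumerate}
\end{theorem}

Numerically $x_c\approx0.25073$ and $x_*\approx0.239-0.015i$, so $T$ looks like a double-headed arrow. These two values, and that of $\vartheta$ below, are given for orientation and are not used in any proof.

Throughout, write $N=sk+r$ with $s\ge1$ and $0\le r<k$. For $\xi=e^{2\pi ih/k}$, with $hh'\equiv1\bmod k$, put
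\[
b_\xi:=\frac1{2kN}\sum_{j\le N,\ k\nmid j}j\cot\frac{\pi hj}k,\qquad
x_\xi:=\frac{n+N(N+1)/4}{skN}-\frac{ib_\xi}{s},\qquad
C_\xi:=\frac{(N/(ek))^s}{kN\,s!\,(\xi)_r}.
\]
Also let $E(v):=v+\log(1-v)$, and let $\{\cdot\}$ denote the fractional part. The next theorem is our main result.

\begin{theorem}\label{main}
Every $x_0\in\C\cup\{\infty\}$ has a neighborhood $V$ such that the following holds for all $m\ge1$, all $1\le k\le N$, all primitive $k$th roots of unity $\xi$, and all $n\in\C$ with $x:=x_\xi\in V$.
\begin{enumerate}
\item If $x_0$ is not a tip, then
\begin{equation}\label{maineq}
P_\xi(N,n)=C_\xi\sum_t\frac{e^{sS_x(t)}}{\sqrt{-2\pi s\,g'(t)}}\left(a_0(t)+\frac{a_1(t)}s+\dots+\frac{a_{m-1}(t)}{s^{m-1}}+O\Bigl(\frac1{s^m}\Bigr)\right).
\end{equation}
Here $t$ runs over the at most three solutions of $g(t)=x$ that continue the dominant saddle-points of $x_0$, so $t=\tau(x)$ if $x_0\notin T$. At $x_0$ the vector $1/\sqrt{-g'(t)}$ points out of $K(x_0)$; near $\infty$ it is $\sim 1/x$. The $a_j(t)$ are given by \eqref{aj} and depend only on $t,\xi,r$. They are uniformly bounded, and
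\begin{equation}\label{a0}
a_0(t)=\exp\Biggl(-\frac rk\psi(t)+\sum_{\ell\ne0}\Bigl(\Bigl\{\frac{r-h'\ell}k\Bigr\}-\frac12\Bigr)E\Bigl(\frac t{2\pi i\ell}\Bigr)\Biggr)
\end{equation}
is uniformly bounded away from $0$.
\item If $x_0$ is a tip, there are holomorphic functions $\alpha,\beta$ on $V$, with $\beta$ having a simple zero at $x_0$, and uniformly bounded $c_j,d_j$ depending only on $x,\xi,r$, so that
\[
\frac{P_\xi(N,n)}{C_\xi}=e^{s\alpha(x)}\sum_{j=0}^{m-1}\left(c_j\frac{\Ai(s^{2/3}\beta(x))}{s^{j+1/3}}+d_j\frac{\Ai'(s^{2/3}\beta(x))}{s^{j+2/3}}\right)+O\left(\frac{e^{sU(x)}}{s^m}\right).
\]
\end{enumerate}
The implied constants depend only on $m$ and $x_0$.
\end{theorem}

Finitely many of the sets $V$ cover the sphere. With \eqref{wave}, the theorem thus expands $W_k(N,n)$ for all $k$, $N$ and $n$, with constants depending only on $m$.

Complex $x$ is needed even when $n$ is an integer. We will see that $b_\xi=O(\log 2k)$, and that $b_\xi\sim-(\log k)/(2\pi)$ as $k\to\infty$ when $h=1$ and $r=0$. So $x_\xi$ can leave the real axis once $k$ has size $N/\log N$.

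For the first wave we obtain the following.

\begin{cor}\label{first}
Let $x=(n+N(N+1)/4)/N^2$ and let $t$ be as in \eqref{maineq}. Uniformly for $n\in\R$,
\begin{equation}\label{w1}
W_1(N,n)=\frac1{2\pi N^2}\sum_t\left(\frac{t}{2\sinh(t/2)}\right)^{1/2}\frac{e^{NS_x(t)}}{\sqrt{-g'(t)}}\left(1+O\Bigl(\frac1N\Bigr)\right).
\end{equation}
In particular, if $n=o(N^{5/3})$ then
\begin{equation}\label{gauss}
W_1(N,n)=\Re\left[\frac{2z_0w_0^{-N}}{N^2}\exp\left(-\pi iz_0\Bigl(1+\frac{2n}N+\frac{w_0}{1-w_0}\frac{n^2}{N^3}\Bigr)\right)\bigl(1+o(1)\bigr)\right].
\end{equation}
\end{cor}

So \eqref{old} corresponds to the single point $x=1/4$ of $T$. Its main term persists for $n=o(N^{3/2})$ and needs correcting after that.

For large $k$ the sum \eqref{wave} has many terms. For about half of the residues $r$ we show that only two of them matter.

\begin{theorem}\label{two}
For each $\varepsilon>0$ there is $c>0$ so that, if $\varepsilon\le r/k\le1/2-\varepsilon$, $n\in\Z$ and $\xi=e^{2\pi i/k}$, then
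\[
W_k(N,n)=2\Re\bigl[\xi^{-n}P_\xi(N,n)\bigr]+O\left(e^{-ck}\,\frac{|C_\xi|\,e^{sU(x_\xi)}}{\sqrt s\,(1+|x_\xi|)}\right)
\]
with an implied constant depending only on $\varepsilon$.
\end{theorem}

The fraction in this error is the order of magnitude of the largest term of \eqref{maineq}.

To describe the zeros, let $\nu$ be the measure $|t'-t''|\,|dx|/(2\pi)$ on $T$, where $t',t''$ are the two dominant saddle-points at $x$. Let $\vartheta:=|\Im S_{x_c}(t)|$, with $t$ a non-real dominant saddle-point at $x_c$ and $S$ given by \eqref{dil}.

\begin{theorem}\label{zeros}
The measure $\nu$ has mass $1$. Fix $k$ and $j$, and let $N\to\infty$. As $n$ runs over the zeros of $w_{k,j}(N,\cdot)$, the points $n/N^2+1/4$ become distributed according to $\nu$. The number of them outside a given neighborhood of $T$ stays bounded, and is eventually $0$ if $k\le2$. The proportion of the zeros that are real tends to $1-2\vartheta/\pi$.
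\end{theorem}

Numerically $\vartheta\approx0.191$, so about $87.8\%$ of the zeros are real.

Several ingredients are borrowed. The rescaled Cauchy integral of Section \ref{sint} follows Drmota and Gerhold \cite{DG} and O'Sullivan \cite{OS20}. The real saddle-point for $x>1/4$ is the one Szekeres used for $p_N(n)$ in \cite{Sze}. Choosing saddle-points by a minimax rule is classical \cite[Ch.~5]{dB}, and locating zeros where two asymptotic terms compete goes back to Szeg\H{o}; see \cite{BG}. The main new step is Theorem \ref{tree}, which is proved without tracing any path of steepest descent.

\section{An integral for the waves}\label{sint}

\begin{prop}\label{integral}
For all $1\le k\le N$ and $n\in\C$,
\begin{equation}\label{resid}
P_\xi(N,n)=C_\xi\res_{t=0}\,e^{sS_{x_\xi}(t)}A_\xi(t),
\end{equation}
where $A_\xi$ is holomorphic on $\Omega$ and independent of $n$. There are holomorphic functions $A_{\xi,p}$, depending only on $\xi$, $r$ and $p$, with
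\begin{equation}\label{Aexp}
A_\xi=A_{\xi,0}+\frac{A_{\xi,1}}s+\dots+\frac{A_{\xi,m-1}}{s^{m-1}}+O(s^{-m}),\qquad A_{\xi,p}=O(1),\qquad 1/A_{\xi,0}=O(1)
\end{equation}
on compact subsets of $\Omega$, uniformly in $k$, $\xi$ and $N$. Also $A_{\xi,0}$ equals \eqref{a0}.
\end{prop}

\begin{proof}
For real $\theta\notin\Z$, Hadamard's factorization gives
\[
1-e^{2\pi i\theta-v}=(1-e^{2\pi i\theta})\exp\Biggl(-\frac v2+\frac{iv}2\cot\pi\theta+\sum_{0\ne\mu\in\theta+\Z}E\Bigl(\frac v{2\pi i\mu}\Bigr)\Biggr).
\]
For $\theta\in\Z$ the first factor is replaced by $v$ and the cotangent is omitted. Put $z=t/(kN)$, take $\theta=hj/k$ and $v=jz$, and multiply over $j\le N$. The first factors have product $k^s(\xi)_r\cdot s!\,(t/N)^s$. This proves \eqref{resid} with
\[
\log A_\xi(t)=s\psi(t)-\sum_{\ell\ne0}\ \sum_{\substack{1\le j\le N\\ j\equiv h'\ell\bmod k}}E_\ell(j/N),\qquad E_\ell(u):=E\Bigl(\frac{ut}{2\pi i\ell}\Bigr).
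\]
For $t$ in a compact subset of $\Omega$, the function $E_\ell$ and each of its derivatives is $O(\ell^{-2})$ on $[0,1]$. Moreover $\sum_\ell\int_0^1E_\ell(u)\,du=\psi(t)$. Applying Euler--Maclaurin summation to the inner sum, whose step is $k/N$, we find
\[
\log A_\xi(t)=-\frac rk\psi(t)+\sum_{p=1}^m\frac{(-k/N)^{p-1}}{p!}\sum_{\ell\ne0}\left[B_p\Bigl(\Bigl\{\frac{uN-h'\ell}k\Bigr\}\Bigr)E_\ell^{(p-1)}(u)\right]_{u=0}^{u=1}+O(s^{-m}),
\]
with $B_p$ the Bernoulli polynomials. The sums over $\ell$ are bounded independently of $k,\xi,N$. Substitute $k/N=1/(s+r/k)$ and exponentiate to get \eqref{Aexp} and \eqref{a0}.
\end{proof}

Let $\gamma_j:=\cot(\pi hj/k)$, or $0$ when $k\mid j$. This sequence has period $k$ and mean zero, so
\begin{equation}\label{bxi}
2kN\,b_\xi=s\sum_{j<k}j\gamma_j+sk\sum_{j\le r}\gamma_j+\sum_{j\le r}j\gamma_j.
\end{equation}
The statements about $b_\xi$ in the introduction follow. Also $b_\xi$ converges as $s\to\infty$ with $\xi$ and $r$ fixed.

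\section{Dominant saddle-points}
\subsection{Basic properties}
By the symmetries $(x,t)\mapsto(-x,-t)$ and $(x,t)\mapsto(\overline x,\overline t)$, we may assume in this section that
\[
x=1/4+a-i\delta,\qquad a\ge-1/4,\quad\delta\ge0.
\]
We drop $x$ from $\Phi$, $U$, $K$ and write $t=\sigma+iy$. Since $K=\bigcup_{c>U}K_c$, the definition of $U$ gives at once:

\begin{lemma}\label{escape}
If a connected set $\Gamma$ meets $K$, and is unbounded or meets $\Lambda$, then $\inf_\Gamma\Phi\le U$. In particular $K\subset\Omega$.
\end{lemma}

Let $Q$ be the closed first quadrant. The {\em folding} $t\mapsto|\sigma|+i|y|$ does not decrease $\Phi$. Hence it maps $K$ onto $K\cap Q$, and $K\cap Q$ is connected.

Put $g_0:=g-1/4=-f'$. For $\sigma\ge0$, with one-sided derivatives on the axis away from $2\pi i\Z$,
\[
\Phi=a\sigma+\delta y+\Re f,\qquad\partial_\sigma\Phi=a-\Re g_0,\qquad\partial_y\Phi=\delta+\Im g_0.
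\]
Write $\li(1)-\li(e^{-t})=F=F_1+iF_2$ and $\log(1-e^{-t})=L=L_1+iL_2$, and put $\rho:=|t|^2$, $Z:=\pi^2/6$. Then $f=F/t$ and $g_0=F/t^2+L/t$, so
\begin{equation}\label{parts}
\rho\Re f=\sigma F_1+yF_2,\qquad\rho\Re g_0=\frac{(\sigma^2-y^2)F_1+2\sigma yF_2}\rho+\sigma L_1+yL_2.
\end{equation}
We also see that $\partial_y\Phi\to+\infty$ as $t\to2\pi i$ in $Q$.

Recall that $\li(e^{i\theta})=Z-\theta(2\pi-\theta)/4+i\cl(\theta)$ for $0\le\theta\le2\pi$. Clausen's function $\cl$ is odd and $2\pi$-periodic, nonnegative on $[0,\pi]$ and at most $1.015$, with $\cl'(\theta)=-\log|2\sin(\theta/2)|$. On the imaginary axis this yields
\begin{gather}
\Phi(iy)=\delta y+\frac{\cl(y)}y,\qquad\frac d{dy}\bigl(y^2\partial_y\Phi(iy)\bigr)=y\Bigl(2\delta-\frac12\cot\frac y2\Bigr),\label{axis1}\\
\partial_\sigma\Phi(iy)=a+\frac14-\frac{2\pi^2}{y^2}\qquad(2\pi<y<4\pi),\label{axis2}\\
\partial_y\Phi(iy)\le\delta-\frac{\log\sqrt2}{3\pi}<\delta-0.036\qquad(5\pi/2\le y\le3\pi).\label{axis3}
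\end{gather}

\subsection{Required estimates}

\begin{lemma}\label{lines}
We have
\begin{enumerate}
\item $\Im g_0>-0.028$ for $y=2\pi$, $\sigma>0$;
\item $\Re g_0>-0.014$ for $y=5\pi/2$, $\sigma\ge0$;
\item $\Re g_0<-0.014$ for $y=7\pi/2$, $0\le\sigma\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $0<F<Z$ and $L<0$, so $\Im g_0>-2\sigma yZ/\rho^2\ge-\sqrt3/64$.

In (ii), $e^{-t}=-ie^{-\sigma}$ and $F_2=\int_0^{e^{-\sigma}}v^{-1}\arctan v\,dv$. Therefore
\begin{equation}\label{quarter}
Z\le F_1\le Z+\tfrac14e^{-2\sigma},\qquad0\le L_1\le\tfrac12e^{-2\sigma},\qquad F_2\ge L_2=\arctan e^{-\sigma}\ge\tfrac\pi4e^{-\sigma}.
\end{equation}
Then \eqref{parts} gives $\rho\Re g_0\ge Z(2\sigma^2/\rho-1)+5.9e^{-\sigma}$. If $\sigma\ge4$, this implies $\Re g_0\ge-Z(y^2-16)/(y^2+16)^2>-0.013$. If $\sigma\le4$, use $\rho\le77.7$ and $e^{-\sigma}\ge e^{-3}(4-\sigma)$ to get
\[
\rho(\Re g_0+0.014)\ge0.2937(4-\sigma)+0.0563\sigma^2-0.782>0.
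\]

In (iii), \eqref{quarter} holds with $F_2,L_2$ replaced by $-F_2,-L_2$, and $\sigma L_1\le|L_2|/4$. Hence
\[
-\Re g_0\ge Z\frac{y^2-9}{(y^2+9)^2}+\frac{10\arctan e^{-3}}{y^2+9}>0.0147.\qedhere
\]
\end{proof}

Set $M:=15a/7+5\pi\delta/2$.

\begin{lemma}\label{lower}
{\rm(i)} If $a\ge0$ then $U\ge\min(0.75,\sqrt{6a})$.

{\rm(ii)} If $-0.014\le a\le0.002$ and $M\le0.031$ then $U\ge0.056+M$.
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{escape} to $[0,\infty)$. There $f$ decreases, $F$ increases and $F(2)>1.5$. So $\Phi>0.75$ for $\sigma\le2$, and $\Phi>a\sigma+1.5/\sigma$ for $\sigma\ge2$.

For (ii), apply it to the polygonal path through $0$, $t_1:=4+5\pi i/2$ and $5\pi i/2$. At $t=vt_1$ with $0<v\le1$,
\[
\Phi-M=\Re f+\tfrac{13}7av-(1-v)M\ge\Re f-0.026v-0.031(1-v),
\]
so on this segment it is enough to show
\begin{equation}\label{slant}
\Re f(vt_1)\ge0.087-0.005v.
\end{equation}
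For $v\le1/4$, the integral in \eqref{dil} gives $\Re f\ge1-\log|t|>0.2$. For $1/4\le v\le1$ we have $|t_1|<8.82$ and
\[
|t|\Re f\ge0.746-\li(e^{-4v})\ge8.82(0.005+0.077v)\ge8.82v(0.087-0.005v).
\]
By concavity the middle inequality need only be checked at the endpoints, where it follows from $0.337>0.214$ and $0.727>0.724$. This proves \eqref{slant}.

On the horizontal segment, $\Phi-M=\Re f+a(\sigma-15/7)$. For $15/7\le\sigma\le4$ this is at least $\Re f-0.014(\sigma-15/7)$, which decreases by Lemma \ref{lines}(ii) and is at least $0.056$ at $\sigma=4$ by \eqref{slant}. For $0\le\sigma\le15/7$ we have $\rho\Re f\ge Z\sigma+y\arctan e^{-\sigma}$. The right side is convex, with value $4.191\ldots$ and slope $-0.024\ldots$ at $\sigma=3/2$, so it exceeds $4.17$. Thus $\Phi-M\ge4.17/66.3-0.0043>0.056$.
\end{proof}

Let $\mathcal R$ be the ray $t=\sigma(1+7\pi i/6)$, $\sigma\ge3$. It starts at $3+7\pi i/2$.

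\begin{lemma}\label{ray}
Let $a\ge-0.014$. At every point of $\mathcal R$ where $\Phi\ge U$, the derivative of $\Phi$ along $\mathcal R$ is positive.
\end{lemma}

\begin{proof}
With $b=7\pi/6$ we have $\sigma\Re f=(F_1+bF_2)/(1+b^2)$ on $\mathcal R$. For $\sigma\le24/7$ we have $7\pi/2\le y\le4\pi$, so $F_2\le0$ and this is at most $(Z+\li(e^{-3}))/(1+b^2)$. For larger $\sigma$ it is at most $Z/(1+b^2)+\li(e^{-24/7})/\sqrt{1+b^2}$. In both cases $\Re f<0.123/\sigma$.

Next, $L_1\le\ell(\sigma)$, where $\ell(\sigma):=0.0013$ for $\sigma<27/7$ (here $\cos y\ge0$) and $\ell(\sigma):=e^{-\sigma}$ for $\sigma\ge27/7$.

Put $\kappa:=15/(7\sigma)<1$. On $\mathcal R$ we have $\Phi=\Re f+M/\kappa$ and $\sigma\,d\Phi/d\sigma=M/\kappa-\Re f-L_1$. At a point where this derivative is not positive,
\[
M\le\kappa\Bigl(\frac{0.123}\sigma+\ell(\sigma)\Bigr)<0.031,\qquad
\Phi-M\le(2-\kappa)\frac{0.123}\sigma+(1-\kappa)\ell(\sigma)<0.056.
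\]
To check the numerical bounds, note that $(2-\kappa)/\sigma$ decreases, and that $(1-\kappa)e^{-\sigma}$ decreases for $\sigma\ge27/7$. The two expressions are then at most $0.0303$ and $0.0534$ for $\sigma<27/7$, and at most $0.0295$ and $0.0555$ for $\sigma\ge27/7$.

If $a\le0.002$, Lemma \ref{lower}(ii) now gives $\Phi<U$. If $a>0.002$, Lemma \ref{lower}(i) gives $U>0.1>\Phi$.
\end{proof}

\subsection{The region $K$}
Define a path $\mathcal L$ from $\Lambda$ to infinity as follows.
\begin{itemize}
\item Case I, $a\le-0.014$: it is the half-line $y=5\pi/2$, $\sigma\ge0$. By Lemma \ref{lines}(ii), $\Phi$ has negative derivative along it.
\item Case II, $a>-0.014$: it is the segment $[7\pi i/2,\,3+7\pi i/2]$ followed by $\mathcal R$. By Lemmas \ref{lines}(iii) and \ref{ray}, once $\Phi\ge U$ on $\mathcal L$, it has positive derivative from there on.
\end{itemize}
In both cases Lemma \ref{escape} shows that $K$ misses $\mathcal L$. So the connected set $K\cap Q$ lies below $\mathcal L$. Also $\mathcal L$ carries no saddle-point with $\Phi=U$.

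\begin{prop}\label{compact}
The closure of $K$ is a compact subset of $\Omega$.
\end{prop}

\begin{proof}
As $\sigma\to\infty$, both $f$ and $g_0$ tend to $0$ uniformly in $y$. Also $U>0$ when $a=\delta=0$, by Lemma \ref{lower}(ii). So there is $R>4$ such that, for $\sigma\ge R-1$,
\begin{equation}\label{far}
\partial_y\Phi>0\ \text{ if }\delta>0;\qquad\Phi>U+1\ \text{ if }\delta=0,\ a>0;\qquad\Phi<U\ \text{ if }\delta=0,\ a\le0.
\end{equation}
By Lemma \ref{escape}, $K$ misses this half-plane. Hence $K\cap Q$ is bounded, and so is $K$.

Suppose now that $\partial K$ meets $\Lambda$. After folding, there is a point $iy_0$ with $2\pi\le y_0\le7\pi/2$ which is a limit of points $t\in K\cap Q$ with $\sigma>0$. Necessarily $\Phi(iy_0)=U$.

If $y_0=2\pi$ or $\partial_y\Phi(iy_0)\ne0$, move from such a $t$ a small fixed distance vertically, in the direction of increase, and then horizontally to $\Lambda$. For $t$ close to $iy_0$ we have $\Phi>U$ on this path, contrary to Lemma \ref{escape}. If $y_0>2\pi$ and $\partial_\sigma\Phi(iy_0)<0$, the horizontal move alone gives a contradiction. Therefore
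\begin{equation}\label{touch}
y_0>2\pi,\qquad\partial_y\Phi(iy_0)=0,\qquad\partial_\sigma\Phi(iy_0)\ge0.
\end{equation}

Since $y_0>2\pi$, some $K_c$ with $c>U$ meets the half-plane $y\ge2\pi$. Then $\Phi$ attains a maximum on the part of $K_c$ in this half-plane, and by the maximum principle it does so on the line $y=2\pi$. Thus $\partial_y\Phi\le0$ at a point of that line. As $\partial_y\Phi$ is even in $\sigma$, Lemma \ref{lines}(i) forces $\delta<0.028$. Three ranges remain.

If $y_0\le5\pi/2$, then \eqref{axis2} and \eqref{touch} give $a\ge0.07$, so $U>0.64$ by Lemma \ref{lower}(i). But \eqref{axis1} gives $\Phi(iy_0)<0.39$.

If $5\pi/2\le y_0\le3\pi$, then \eqref{axis3} contradicts \eqref{touch}.

If $y_0>3\pi$, we are in Case II, and $\partial_\sigma\Phi(iy_0)>1/36-0.014>0$. By \eqref{axis1} and \eqref{touch}, $y_0$ is a strict local minimum of $\Phi(iy)$. Take $t\in K\cap Q$ close to $iy_0$ with $y\ne y_0$. On the horizontal segment from $t$ to $\Lambda$ we have $\Phi\ge\Phi(iy)>U$, contrary to Lemma \ref{escape}.
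\end{proof}

Near a saddle-point of multiplicity $\mu$ with $\Phi=U$, there are $\mu+1$ {\em ascending} sectors where $\Phi>U$. They alternate with $\mu+1$ {\em descending} sectors where $\Phi<U$.

\begin{lemma}\label{contour}
The set $K$ contains no saddle-point. There is at least one dominant saddle-point, and at each of them $K$ occupies exactly one ascending sector. There is a Jordan contour $\mathcal C\subset\Omega$ around $K$ which passes through each dominant saddle-point by way of the two descending sectors next to $K$, and has $\Phi<U$ elsewhere. No other saddle-point lies on or inside $\mathcal C$.
\end{lemma}

\begin{proof}
The function $\phi:=e^{U-S_x}$ is holomorphic on $\Omega$, and its only zero is a simple one at $0$. By Proposition \ref{compact} it is a proper map from $K$ to the unit disk. It has degree one, so it is conformal, and $K$ contains no saddle-point.

At a saddle-point $t\in\partial K$, the image of each ascending sector contains all points of the disk near $\phi(t)$. Only one such sector can therefore lie in $K$. Thus $\partial K$ is a Jordan curve, analytic except for corners at the dominant saddle-points, with $\Phi<U$ just outside its smooth parts. Push these parts slightly outward to obtain $\mathcal C$. If there were no corners, $\mathcal C$ would enclose $K_c$ for some $c<U$, contradicting the definition of $U$.
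\end{proof}

\subsection{Counting saddle-points}
The next lemma is a form of a classical principle; compare \cite{Al}.

\begin{lemma}\label{rado}
Let $G$ be a closed simple polygon in $\sigma\ge0$. If $\{t\in\partial G:\Phi<U\}$ has at most $p\ge1$ components, then the interior of $G$ contains at most $p-1$ saddle-points with $\Phi=U$, counted with multiplicity.
\end{lemma}

\begin{proof}
By the minimum principle each component of $\{t\in G:\Phi<U\}$ meets $\partial G$, so there are at most $p$ of them. Take $J$ of the saddle-points in question, with multiplicities $\mu_j$. Form a graph whose vertices are these points and these components, with one edge for each descending sector.

A cycle would give a Jordan curve in $G$ on which $\Phi\le U$ and which encloses an ascending sector. The maximum principle forbids this. So the graph is a forest, and $\sum_j(\mu_j+1)\le p+J-1$.
\end{proof}

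\begin{prop}\label{count}
Count the dominant saddle-points with multiplicity.
\begin{enumerate}
\item If $\Re x>0$ and $\delta>0$, there are at most two, and they lie in the interior of $Q$.
\item If $x>0$, there are at most three, and they lie in $\sigma>0$.
\item If $\Re x=0$ and $\delta>0$, there is one. If $x=0$, there are two, simple and conjugate.
\end{enumerate}
\end{prop}

\begin{proof}
From its integral, $\Re g(t)$ has the sign of $\sigma$. So the real part of any saddle-point has the sign of $\Re x$.

We claim that for $\delta>0$ the dominant saddle-points have $y>0$. None is real, because $g$ is real on $\R$. Suppose one has $y<0$. Folding strictly increases $\Phi$ there, so its folded image lies in $K$. One of its ascending sectors belongs to a component $H\ne K$ of $\{\Phi>U\}$. By the maximum principle $H$ is unbounded or meets $\Lambda$. But the folded image of $H$ is connected, has $\Phi>U$ and meets $K$, so it lies in $K$. This contradicts Proposition \ref{compact}.

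Part (iii) follows, since $ig(iy)=\int_0^1(u/2)\cot(uy/2)\,du$ has negative derivative on $(0,2\pi)$.

For (i), let $G$ be the part of $Q$ on or below $\mathcal L$ with $\sigma\le R$. All dominant saddle-points are interior to $G$. Traverse $\partial G$ clockwise from $0$, and count the entries into $\{\Phi<U\}$. A stretch on which $\Phi$ decreases allows at most one.

By \eqref{axis1}, $y^2\partial_y\Phi(iy)$ first decreases and then increases on each of $(0,2\pi)$ and $(2\pi,4\pi)$. So the imaginary axis has at most two decreasing stretches. On the side $\sigma=R$, $\Phi$ decreases by \eqref{far}, and on the real axis it is convex because $g'<0$. These two sides together have a single decreasing stretch. In Case I the path $\mathcal L$ merely extends that stretch backwards, and in Case II it contains no entry. Lemma \ref{rado} applies with $p=3$.

For (ii), use the union of $G$ and its mirror image in $\R$. On the upper half of the boundary, the side $\sigma=R$ contains no entry, by \eqref{far}. In Case II neither does $\mathcal L$. In Case I, \eqref{axis3} shows that $\mathcal L$ continues the second decreasing stretch of the imaginary axis. So the upper half has at most two entries, and Lemma \ref{rado} applies with $p=4$.
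\end{proof}

\section{Proof of Theorem \ref{tree}}
We first study what happens when $x$ varies. Near a double saddle-point for $x_0$, the theorem of Chester, Friedman and Ursell \cite{CFU} provides a local coordinate $\omega$, holomorphic in $t$ and $x$, with
\begin{equation}\label{cubic}
S_x(t)=\omega^3/3-\beta(x)\omega+\alpha(x),\qquad\beta(x_0)=0,
\end{equation}
for holomorphic $\alpha$ and $\beta$. Since $\partial_x\partial_tS=1$ we have $\beta'(x_0)\ne0$. If the point is dominant, multiply $\omega$ by a cube root of unity so that its positive axis leads into $K(x_0)$.

\begin{lemma}\label{local}
\begin{enumerate}
\item Suppose the dominant saddle-points of $x_0$ are simple, with continuations $t_j(x)$. For $x$ near $x_0$ we have $U(x)=\max_j\Phi_x(t_j(x))$, and the dominant saddle-points are the $t_j(x)$ attaining this maximum.
\item Suppose $x_0$ has only one dominant saddle-point, and it is double. For $x$ near $x_0$, the dominant saddle-points are both of $\omega=\pm\sqrt\beta$ if $\beta(x)\le0$, and only the one with $\Re\omega>0$ otherwise.
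\item For large $|x|$ there is only one dominant saddle-point. It is simple and asymptotic to $1/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations. If $\Phi_x\le c$ on a Jordan curve in $\Omega$ around $0$, then $K_c$ lies inside it and $U(x)\le c$. If a saddle-point $t$ is joined to $0$ by a path on which $\Phi_x>\Phi_x(t)$ except at $t$, then $\Phi_x(t)\le U(x)$, because $K(x)$ contains no saddle-point. In the case of equality $t$ is dominant.

(i) Take local coordinates, holomorphic also in $x$, with $S_x=S_x(t_j(x))+\omega^2$ and with the negative axis leading into $K(x_0)$. Following that axis and then a path in $K(x_0)$ joins $t_j(x)$ to $0$ in the required way. Now adjust the contour $\mathcal C$ of $x_0$ to a contour $\mathcal C_x$ that follows the imaginary $\omega$-axis in a small fixed disk about each $t_j(x)$. Outside these disks $\Phi_x\le U(x_0)-\epsilon$ on $\mathcal C_x$, for a fixed $\epsilon>0$. The two observations give the formula for $U(x)$ and show that $K(x)$ is inside $\mathcal C_x$. By Hurwitz's theorem no other saddle-point is on or inside $\mathcal C_x$.

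(ii) Let $v^2=\beta$ with $\Re v\ge0$. At $\omega=v+u$, the value of $S_x$ differs from its value at $v$ by $vu^2+u^3/3$. The real part of this is positive for $u>0$, which supplies the path to $0$. It is at most $0$ for imaginary $u$.

In a small fixed disk $|\omega|\le\eta$, let $\mathcal C_x$ follow the vertical chord through $v$. Join the ends of the chord along the circle to $\eta e^{\pm\pi i/3}$, and continue along $\mathcal C$. When $\beta$ is small, $\Phi_x$ decreases as we leave the chord along these arcs, and then stays below its value at $v$. Hence $v$ is dominant. If $\Re v>0$, then $-v$ lies outside $\mathcal C_x$ and is not dominant. If $\Re v=0$, the argument applies equally to $-v$.

(iii) With $v=xt$ we have $S_x=\log x+v+1-\log v-\psi(v/x)$. Apart from the constant $\log x$, this is a holomorphic perturbation, with parameter $1/x$, of $v+1-\log v$. The proof of (i) applies with the saddle-point $v=1$, the path $[0,1]$ and the contour $|v|=1$.
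\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Define $T$ to be the set of $x$ having at least two dominant saddle-points, counted with multiplicity. It is compact by Lemma \ref{local}, and symmetric in both axes. We show that it has the stated form. Note that $\frac d{dx}S_x(t(x))=t(x)$ along any branch of simple saddle-points.

{\em The axes.} On $(0,\infty)$ the function $g$ decreases from $\infty$ to $1/4$, with $g'<0$. So for $x>0$ there is a real saddle-point $\sigma_0$ exactly when $x>1/4$, and it is unique and simple. By Proposition \ref{count}(ii), the dominant set is a pair $t_\pm$ of simple conjugate points, or $\sigma_0$ alone, or all three. The first two are open conditions on $x$. The first holds for $x\le1/4$ and the second for large $x$.

Suppose all three are dominant. By the integral in \eqref{dil}, $\Phi_x(\sigma_0+iy)<\Phi_x(\sigma_0)=U(x)$ for $y\ne0$. Hence $\Re t_\pm<\sigma_0$, and the differences $\Delta_\pm:=\Phi_x(t_\pm)-\Phi_x(\sigma_0)$ have negative derivative in real $x$. By Lemma \ref{local}, only the pair is dominant just to the left, and only $\sigma_0$ just to the right. It follows that there is exactly one such point $x_c$, and $x_c>1/4$.

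Near a point of $(-x_c,x_c)$, the set $T$ is the regular curve $\Phi_x(t_+)=\Phi_x(t_-)$, which must be the real axis. Near $x_c$, the functions $\Delta_+,\Delta_-$ are real coordinates on the $x$-plane, since $t_\pm-\sigma_0$ are independent over $\R$. There $T$ consists of three half-arcs:
\[
\Delta_+=\Delta_-\ge0,\qquad\Delta_+=0\ge\Delta_-,\qquad\Delta_-=0\ge\Delta_+.
\]
The first is real, and one of the others lies on each side of $\R$. By Proposition \ref{count}(iii), $T$ meets the imaginary axis only at $0$.

{\em The open quadrant.} Let $X$ be the quadrant $\Re x>0>\Im x$. By Proposition \ref{count}(i), a point of $T\cap X$ has two simple dominant saddle-points or one double one. By Lemma \ref{local}, $T$ is locally a regular analytic arc in the first case, and the half-arc $\beta\le0$ in the second. Therefore $(T\cap X)\cup\{x_c\}$ is a compact one-dimensional manifold with boundary. Its boundary consists of $x_c$ and the points with a double dominant saddle-point.

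Orient one of its components. Let $t'$ and $t''$ be the saddle-points that are dominant on its left and on its right. Both lie in $\Re t>0$, so $D:=S_x(t')-S_x(t'')$ is well defined by \eqref{dil}. Along the component $D$ is purely imaginary and $dD/dx=t'-t''\ne0$. Hence $\Im D$ is strictly monotone, and the component is not a closed curve. Since $D\to0$ at a double saddle-point, the component cannot have two ends of that kind either. Every component therefore ends at $x_c$, so there is exactly one. This is $\mathcal B$.

The complement of $T$ is now seen to be connected, and the remaining statements follow from Lemma \ref{local}.
\end{proof}

Lemma \ref{local} also shows that all dominant saddle-points lie in one compact subset of $\Omega$. Consequently $U$ is Lipschitz. Away from the tips $U$ is locally a maximum of harmonic functions, so it is subharmonic on $\C$.

\section{Proof of Theorem \ref{main}}
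For $g'(t)\ne0$, define $\chi_t$ near $t$ by $\int_t^v(g(u)-g(t))\,du=\frac12g'(t)(v-t)^2\chi_t(v)$. Perron's coefficients (see \cite[Sect.~4.1]{OS18}) take the form
\[
\mathcal D_qA(t):=\frac1{q!\,(2g'(t))^q}\,\frac{d^{2q}}{dv^{2q}}\Bigl[A(v)\chi_t(v)^{-q-1/2}\Bigr]_{v=t}.
\]

\begin{prop}\label{saddle}
Suppose $x_0\in\C\cup\{\infty\}$ is not a tip. There is a neighborhood $V$ of $x_0$ and a compact $\Omega_0\subset\Omega$ so that, for finite $x\in V$, integers $s\ge1$ and $A$ holomorphic on $\Omega$,
\[
\res_{t=0}\,e^{sS_x(t)}A(t)=\sum_t\frac{e^{sS_x(t)}}{\sqrt{-2\pi s\,g'(t)}}\left(\sum_{q=0}^{m-1}\frac{\mathcal D_qA(t)}{s^q}+O\Bigl(\frac{\max_{\Omega_0}|A|}{s^m}\Bigr)\right).
\]
The sum is as in \eqref{maineq}, and the implied constant depends only on $m$ and $x_0$.
\end{prop}

\begin{proof}
Integrate over the contour $\mathcal C_x$ from the proof of Lemma \ref{local}(i). For small $V$, the part outside the disks contributes $O(e^{s(U(x)-\epsilon/2)}\max|A|)$. In the disk $|\omega|\le\eta$ about $t_j(x)$, putting $\omega=iu$ gives
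\[
\frac{e^{sS_x(t_j(x))}}{2\pi}\int_{-\eta}^{\eta}e^{-su^2}A(t)\frac{dt}{d\omega}\,du.
\]
Expand $A\,dt/d\omega$ to order $2m$ in $\omega$ and integrate term by term. Cauchy's estimates bound the coefficients and the remainder by $O(\max|A|)$, uniformly in $x$. Lagrange inversion identifies the resulting terms with $\mathcal D_qA$. For $x_0=\infty$ do the same in the variable $v=xt$. The factor $dt/dv=1/x$ is accounted for by $1/\sqrt{-g'(\tau(x))}\sim1/x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{integral} and \ref{saddle}, with
\begin{equation}\label{aj}
a_j(t):=\sum_{p+q=j}\mathcal D_qA_{\xi,p}(t).
\end{equation}

For (ii) use \eqref{cubic} and the contour of Lemma \ref{local}(ii). Up to $O(e^{s(U(x)-\epsilon)})$, the residue of $e^{sS_x}A$ equals
\[
\frac{e^{s\alpha}}{2\pi i}\int_{\eta e^{-\pi i/3}}^{\eta e^{\pi i/3}}e^{s(\omega^3/3-\beta\omega)}G_0(\omega)\,d\omega,\qquad G_0:=-A\frac{dt}{d\omega}.
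\]
Define recursively $G_j=c_j-d_j\omega+(\omega^2-\beta)H_j$ and $G_{j+1}=-H_j'$, with $H_j$ holomorphic. All of these are $O(\max|A|)$. Integrate by parts $m$ times. The terms $c_j-d_j\omega$ give the stated Airy functions when the path is extended to $\infty e^{\pm\pi i/3}$. The extension and the boundary terms cost $O(e^{s(U(x)-\epsilon)})$. The remaining integral is $O(e^{sU(x)}s^{-m})$, because $\Phi_x\le U(x)$ on $\mathcal C_x$. Take $A=A_\xi$, insert \eqref{Aexp} and collect powers of $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
For $k=1$, \eqref{a0} reads $a_0(t)=(t/(2\sinh(t/2)))^{1/2}$. Stirling's formula then gives \eqref{w1}.

Let $t=\sigma+iy$ be the dominant saddle-point for $x=1/4$ with $y>0$. There $f=-L$, so $-\log|1-e^{-t}|=U\ge0.056$ by Lemma \ref{lower}(ii). This forces $\cos y>0$ and $\sigma<3$, and then $y<7\pi/2$ because $t$ is below $\mathcal L$. Also $\Im g<0$ for $0<y\le\pi$. Hence $3\pi/2<y<5\pi/2$.

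By \cite[Thm.~4.6]{OS18}, the only critical point of $f(-2\pi iz)$ with $\Im z>0$ and $1/2<\Re z<3/2$ is $z_0$. So the dominant saddle-points are $t_0:=-2\pi iz_0$ and its conjugate. We have $e^{-t_0}=1-w_0$, $e^{f(t_0)}=1/w_0$ and $1/g'(t_0)=t_0(e^{t_0}-1)$. For $x=1/4+\mu$ it follows that
\[
S_x(t(x))=f(t_0)+t_0\mu+\tfrac12t_0(e^{t_0}-1)\mu^2+O(|\mu|^3),\qquad\frac{a_0(t_0)}{\sqrt{-g'(t_0)}}=\pm2\pi z_0e^{t_0/4}.
\]
Taking $\mu=n/N^2+1/(4N)$ in \eqref{w1} gives \eqref{gauss} up to a constant sign. That sign is $+$, by the case $n=0$ of \eqref{old} for $W_1$, proved in \cite{OS20}.
\end{proof}

\section{Summing over the roots of unity}
In this section put $x:=(n+N(N+1)/4)/(skN)$. For every primitive $k$th root of unity $\xi$, Proposition \ref{integral} says that
\begin{equation}\label{common}
P_\xi(N,n)=C_\xi\res_{t=0}\,e^{sS_x(t)}e^{-ib_\xi t}A_\xi(t).
\end{equation}

\subsection{Proof of Theorem \ref{two}}
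Here $x$ is real, so it is not a tip. Let $\xi=e^{2\pi i/k}$, and let $\zeta=\xi^h$ be any primitive $k$th root of unity. Since $b_\zeta=O(\log 2k)$, Proposition \ref{saddle} and \eqref{common} give
\[
P_\zeta(N,n)\ll k^{O(1)}\frac{|C_\zeta|\,e^{sU(x)}}{\sqrt s\,(1+|x|)}.
\]
As $U$ is Lipschitz, we may replace $x$ by $x_\xi$ on the right. It remains to show that $|(\zeta)_r|\ge e^{c'k}|(\xi)_r|$ for some $c'>0$, when $k$ is large and $2\le h\le k/2$.

Let $I:=\{-r,\dots,r\}\subset\Z/k\Z$. The number $\theta:=\pi(2r+1)/k$ stays in a compact subset of $(0,\pi)$, and
\[
\sum_{j\in I}\cos\frac{2\pi j}k-\sum_{j\in hI}\cos\frac{2\pi j}k=\frac{\sin\theta}{\sin(\pi/k)}-\frac{\sin h\theta}{\sin(\pi h/k)}\gg_\varepsilon k.
\]
For large $h$ this holds because the last fraction is at most $k/(2h)$. For bounded $h$ it follows from $|\sin h\theta|<h\sin\theta$.

So $hI$ has at least $c_1k$ elements outside $I$, for some $c_1>0$. At least half of them are at distance $c_1k/4$ or more from $I$. Now $|(\zeta)_r|^2$ is the product of $|2\sin(\pi j/k)|$ over the nonzero $j\in hI$, and this factor increases with the distance from $j$ to $0$. The required inequality follows. \qed

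\subsection{Proof of Theorem \ref{zeros}}
The continuous subharmonic function $U$ is harmonic off $T$, and its normal derivative jumps by $|t'-t''|$ across $T$. So its Laplacian is $2\pi\nu$. Since $U(x)=\log|x|+O(1)$ at infinity, $\nu$ has mass $1$. Along $\mathcal B$, the function $|D|$ from the proof of Theorem \ref{tree} decreases from $\vartheta$ to $0$. Hence $\nu(\mathcal B)=\vartheta/(2\pi)$ and $\nu(\R)=1-2\vartheta/\pi$.

We may fix $r$, and we may use $x$ in place of $n/N^2+1/4$. By \eqref{common}, $w_{k,j}(N,n)$ is a positive multiple of
\[
Y_N(x):=\res_{t=0}\,e^{sS_x(t)}H_N(t),\qquad H_N(t):=\sum_\xi\frac{\xi^{-j}}{(\xi)_r}e^{-ib_\xi t}A_\xi(t).
\]
By \eqref{Aexp} and \eqref{bxi}, $H_N$ converges locally uniformly on $\Omega$ to a function $H$.

We claim that $H$ is not identically zero. As $t\to2\pi i$, \eqref{a0} shows that the term of $H$ belonging to $\xi$ has exact order of magnitude
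\[
|t-2\pi i|^{\{(r-h')/k\}-1/2}.
\]
These exponents are different for different $\xi$, which proves the claim. When $k\le2$ there is only one term, and $H$ has no zeros at all.

By Proposition \ref{saddle},
\begin{equation}\label{ratio}
Y_N(x)\,e^{-sS_x(\tau(x))}\sqrt{-2\pi s\,g'(\tau(x))}\longrightarrow H(\tau(x))
\end{equation}
locally uniformly on the connected set $(\C\cup\{\infty\})-T$. Hurwitz's theorem now gives the statements about zeros away from $T$.

The subharmonic functions $s^{-1}\log|Y_N|$ are locally uniformly bounded above, and by \eqref{ratio} they tend to $U$ almost everywhere. Such a sequence is relatively compact in $L^1_{\mathrm{loc}}$ by \cite[Thm.~4.1.9]{Ho}, so it converges to $U$ there. Taking Laplacians, the zero counting measures divided by $s$ tend to $\nu$. As $Y_N$ has degree less than $s$, no mass is lost at infinity. In particular the number of real zeros is at most $(\nu(\R)+o(1))s$.

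Finally, let $J\subset(-x_c,x_c)$ be a closed interval on which $H(t_+(x))\ne0$, where $t_+$ is the dominant saddle-point in the upper half-plane. This condition excludes only finitely many points. On $J$, Proposition \ref{saddle} gives
\[
Y_N(x)=2\Re\left[\frac{e^{sS_x(t_+)}}{\sqrt{-2\pi s\,g'(t_+)}}\bigl(H(t_+)+o(1)\bigr)\right].
\]
The argument of the bracket increases by $s\int_J\Im t_+\,dx+O(1)=\pi s\,\nu(J)+O(1)$ along $J$. So $Y_N$ has at least $s\,\nu(J)-O(1)$ zeros in $J$. Finite disjoint unions of such intervals exhaust $\nu(\R)$, and the proof is complete. \qed

\section{Future work}
When $N/k$ stays bounded, the polynomials $P_\xi$ have bounded degree. Theorem \ref{main} then gives only an upper bound, although \eqref{resid} still evaluates them exactly.

The main question left open concerns the sum over $\xi$ for large $k$, when $r/k$ is outside the range of Theorem \ref{two}. For $r=0$ all the $C_\xi$ are equal, and the answer must involve the distribution of the cotangent sums $b_\xi$. It would also be interesting to know how fast $k$ may grow in Theorem \ref{zeros}, and which sets replace $T$ for partitions with other sets of parts.

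\end{document}
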